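\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{MainTheorem}{Theorem}
\renewcommand{\theMainTheorem}{\Alph{MainTheorem}}
\theoremstyle{definition}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{example}[subsubsection]{Example}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mF}{\mathbb{F}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\sgn}{\operatorname{sign}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\St}{\operatorname{St}}
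\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[Generic matrices modulo $p$]{Procesi's problem on generic matrices in characteristic $p>n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study reduction modulo $p$ of the ring of generic $n\times n$ matrices over the integers. For all $n\ge3$ and all primes $p<2n$, we show that the kernel is larger than the ideal generated by $p$, once there are enough matrices. This disproves the conjecture that Procesi's problem has a positive answer whenever $p>n$.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout, $p$ is a prime and $n$ is a positive integer. We ask whether every polynomial identity of $n\times n$ matrices in characteristic $p$ is the reduction of an identity over $\mZ$.

For a commutative ring $R$, let $\cG_{n,k}(R)$ be the $R$-algebra generated by $k$ generic $n\times n$ matrices. Reducing coefficients gives a surjective ring morphism
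\begin{equation}\label{EqPi}
\pi=\pi_{n,k}\,:\;\cG_{n,k}(\mZ)\;\to\;\cG_{n,k}(\mF_p).
\end{equation}
Procesi \cite{P1} asked whether its kernel is $p\,\cG_{n,k}(\mZ)$. We call $p$ \emph{exceptional for $n$} if the answer is negative for some $k$.

Schelter \cite{Sch} showed that $2$ is exceptional for $n=2$, see also \cite{ADKT}. Kemer showed that every prime $p$ is exceptional for some $n\le p$, see \cite{Ke1,Ke2}. What remained of the problem is the conjecture that no prime $p>n$ is exceptional, see \cite{Ke2,KA}. There are positive results in this range for $2\times2$ matrices \cite{Ke2}, and for two generic $3\times3$ matrices \cite{KA}. We know of no earlier exceptional prime $p>n$.

Our main result is the following (see Theorem~\ref{ThmMain}):

\begin{MainTheorem}\label{TA}
If $n\ge3$, then every prime $p<2n$ is exceptional for $n$.
\end{MainTheorem}

By Bertrand's postulate, the conjecture is therefore false for every $n\ge3$. The first counterexample is $n=3$, $p=5$. The case $p=2$ of Theorem~\ref{TA} rests on Schelter's example. For odd $p$ we use none of the results quoted above.

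When $p$ is close to $2n$, the failure is already visible on multilinear identities, and it is exponentially large. For a field $F$, let $\cd_d(n,F)$ be the $d$-th codimension of $M_n(F)$, that is, the dimension of the space of multilinear polynomials in $d$ variables modulo the identities of $M_n(F)$. We obtain (see Theorem~\ref{ThmMulti}):

\begin{MainTheorem}\label{TB}
Suppose that $n+\lfloor n/2\rfloor<p<2n$. There is an integer $d_0$, depending only on $n$, such that
$$\cd_{d_0+j}(n,\mQ)-\cd_{d_0+j}(n,\mF_p)\;\ge\;2^{\lfloor j/2\rfloor}\qquad\mbox{for all }j\ge0.$$
\end{MainTheorem}

For $p\ge5$, Theorem~\ref{TB} applies to $n=(p+1)/2$. Larger matrices are then reached by a general principle (see Theorem~\ref{ThmUp}):

\begin{MainTheorem}\label{TC}
If $p$ is exceptional for $n$, then it is exceptional for $n+1$.
\end{MainTheorem}

The method comes from the work of Coulembier, Etingof, Kleshchev and Ostrik \cite{CEKO}. They show that the action of the symmetric group on tensor superspace can lose rank modulo $p$. They then account for the missing invariants by passing from the image of the integral group algebra to its saturation at $p$. We apply this idea to ordinary tensor space, with the span of the long cycles in place of the whole group algebra.

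The loss of rank is again caused by superspace. In characteristic $p$, the even space of dimension $n$ and the odd space of dimension $p-n$ have the same superdimension, so permutations have the same supertraces on their tensor powers. All long cycles have the same sign, so on them the odd space may be replaced by an even one. If $p-n<n$, this gives a congruence between $n\times n$ matrices and smaller matrices, valid for all polynomials without traces. We exhibit an element of the saturation which violates that congruence.

Two further ingredients are due to Razmyslov \cite{Ra2}. These are the forms $\delta^{\cyc(\sigma)}$ on symmetric groups, which he used to construct varieties of algebras in characteristic $p$, and the absorption of traces by Capelli polynomials. The use of Grassmann algebras and supermatrices to study matrix identities modulo $p$ goes back to Kemer \cite{Ke1}.

We do not decide whether a prime $p>2n$ can be exceptional. Also, the degree $d_0$ comes from the Nullstellensatz, and we do not make it explicit.

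Section~\ref{SecPrel} translates the problem into one about lattices. Section~\ref{SecMulti} contains the proof of Theorem~\ref{TB}. Section~\ref{SecThree} deals with $p=n=3$. Theorems~\ref{TC} and~\ref{TA} are proved in Section~\ref{SecUp}, and Section~\ref{SecFurther} discusses the limits of the method.

\section{Preliminaries}\label{SecPrel}

\subsection{Generic matrices}

\subsubsection{}\label{new}
Let $\mZ[t]$ be the polynomial ring in the variables $t^{(i)}_{ab}$, for $i\ge1$ and $1\le a,b\le n$. The generic matrices are $X_i=(t^{(i)}_{ab})\in M_n(\mZ[t])$. For $f\in\mZ\langle x_1,\dots,x_k\rangle$, we write $f(X)$ for its value in $\cG_{n,k}(\mZ)$. The following conditions are equivalent:
\begin{enumerate}
\item[(a)] $f(X)\in pM_n(\mZ[t])$, that is, $f(X)\in\ker\pi$;
\item[(b)] $f$ vanishes on $M_n(\overline{\mF}_p)$;
\item[(c)] $f$ vanishes on $M_n(R)$ for every commutative $\mF_p$-algebra $R$.
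\end{enumerate}
We call $f$ a \emph{new identity} of $n\times n$ matrices if these conditions hold and $f(X)\notin p\,\cG_{n,k}(\mZ)$. Thus $p$ is exceptional for $n$ precisely when a new identity exists.

\subsubsection{}\label{homog}
The map $f\mapsto f(X)$ respects the degree in each variable. Hence, if a new identity exists, there is a multihomogeneous one, and it has positive degree. Similarly, if $f$ is multihomogeneous and $f(X)=p\,g(X)$, we may assume that $g$ has the same multidegree as $f$.

\subsection{Permutations and traces}

\subsubsection{}
We write $\cyc(\sigma)$ for the number of cycles of $\sigma\in S_r$, including fixed points. Then
\begin{equation}\label{EqSign}
(-1)^{\cyc(\sigma)}=(-1)^r\sgn(\sigma).
\end{equation}
Let $C_r\subset S_r$ be the set of $r$-cycles, which we call \emph{long cycles}. For $u\in\mZ S_i$ and $v\in\mZ S_j$, we write $u\boxtimes v\in\mZ S_{i+j}$ for the image of $u\otimes v$ under the standard embedding of $S_i\times S_j$.

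\subsubsection{}
Let $A$ be a ring with a trace, by which we mean an additive map $\mathsf t$ to the centre of $A$ with $\mathsf t(yy')=\mathsf t(y'y)$. For $\tau\in S_r$ and $y_1,\dots,y_r\in A$, set
$$\mathsf t_\tau(y_1,\dots,y_r)\;=\;\prod_{(i_1\,i_2\,\cdots\,i_l)}\mathsf t(y_{i_1}y_{i_2}\cdots y_{i_l}),$$
where the product runs over the cycles of $\tau$. We extend this linearly to $\mathsf t_u$ for $u\in\mZ S_r$.

For $A=M_n(\mZ)$ with the usual trace, we obtain a homomorphism
$$\Tr_n\,:\;\mZ S_r\;\to\;W_r:=\Hom_{\mZ}\big(M_n(\mZ)^{\otimes r},\mZ\big),\qquad u\mapsto\tr_u.$$
It satisfies $\Tr_n(u\boxtimes v)=\Tr_n(u)\otimes\Tr_n(v)$. For $m\le n$, we view $M_m(\mZ)$ as the upper left corner of $M_n(\mZ)$. The restriction of $\Tr_n(u)$ to $M_m(\mZ)^{\otimes r}$ is then $\Tr_m(u)$.

\subsubsection{}
Let
$$\Phi_n\,:\;\mZ S_r\;\to\;\End\big((\mZ^n)^{\otimes r}\big)=M_n(\mZ)^{\otimes r}$$
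be the action on tensor space by place permutations. Then $\Tr_n(\tau)(Y)=\tr(\Phi_n(\tau^{-1})Y)$ for all $Y\in M_n(\mZ)^{\otimes r}$. In particular, for $\sigma,\tau\in S_r$ and $m\le n$,
\begin{equation}\label{EqPair}
\Tr_n(\tau)\big(\Phi_m(\sigma)\big)\;=\;m^{\cyc(\tau^{-1}\sigma)}.
\end{equation}

\subsection{The lattice of long cycles}

\subsubsection{}\label{hat}
Let $r=d+1$. The assignment $x_{i_1}\cdots x_{i_d}\mapsto(i_1\,\cdots\,i_d\;r)$ extends to an isomorphism $f\mapsto\hat f$ from the group of integral multilinear polynomials in $x_1,\dots,x_d$ to $\mZ C_r$. We have
$$\Tr_n(\hat f)(y_1\otimes\dots\otimes y_r)\;=\;\tr\big(f(y_1,\dots,y_d)\,y_r\big).$$
The trace form on $M_n(\mZ)$ is unimodular. So, for any field $F$, the number $\cd_d(n,F)$ is the rank of $F\otimes\Tr_n$ on $FC_r$.

Following the construction in \cite[\S5.1]{CEKO}, we compare a lattice with its saturation. Set
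$$L_r:=\Tr_n(\mZ C_r)\quad\subset\quad\overline L_r:=W_r\cap\mQ L_r,$$
and
$$\Delta_d(n,p):=\cd_d(n,\mQ)-\cd_d(n,\mF_p).$$

\begin{lemma}\label{LemLattice}
Let $r=d+1\ge2$.
\begin{enumerate}
\item[{\rm(i)}] We have $\Delta_d(n,p)=\dim_{\mF_p}\overline L_r/(L_r+p\overline L_r)$.
\item[{\rm(ii)}] If $\Delta_d(n,p)>0$, there is a multilinear new identity of degree $d$.
\item[{\rm(iii)}] Let $w_i\in\overline L_r$ and $Y_j\in M_n(\mZ)^{\otimes r}$ be finite families. Assume that $p$ divides $\ell(Y_j)$ for all $\ell\in L_r$ and all $j$. Then $\Delta_d(n,p)$ is at least the rank over $\mF_p$ of the matrix $\big(w_i(Y_j)\big)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $W_r/\overline L_r$ is torsion free, so $\overline L_r\cap pW_r=p\overline L_r$. The image of $L_r$ in $W_r/pW_r$ is therefore isomorphic to $(L_r+p\overline L_r)/p\overline L_r$. This image has dimension $\cd_d(n,\mF_p)$, while $\overline L_r/p\overline L_r$ has dimension $\cd_d(n,\mQ)$. This gives (i).

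For (ii), part (i) shows that the finite group $\overline L_r/L_r$ contains an element of order $p$. Choose a representative $w$ and write $pw=\Tr_n(\hat f)$. All values of $f$ on $M_n(\mZ)$ are divisible by $p$. As $f$ is multilinear, this means that $f(X)\in\ker\pi$. Suppose that $f(X)=p\,g(X)$. By~\ref{homog} we can take $g$ multilinear, and then $w=\Tr_n(\hat g)\in L_r$, a contradiction.

For (iii), the map sending $w$ to the vector $(w(Y_j))_j$, reduced modulo $p$, factors through $\overline L_r/(L_r+p\overline L_r)$. Now apply (i).
\end{proof}

\section{Multilinear identities}\label{SecMulti}

In this section $n\ge2$. We set
$$b:=\lfloor n/2\rfloor\qquad\mbox{and}\qquad s:=n(2b+1).$$

\subsection{Main result}

For $j\ge0$, let $\Gamma_j$ be the square matrix over $\mF_p$, indexed by $S_j$, with entries
$$\Gamma_j(\rho,\sigma)=n^{\cyc(\rho^{-1}\sigma)}.$$

\begin{theorem}\label{ThmMulti}
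There is an integer $e\ge1$, depending only on $n$, with the following property. If $n+b<p<2n$, then for all $j\ge0$
$$\Delta_{es+j-1}(n,p)\;\ge\;\rk\Gamma_j\;\ge\;2^{\lfloor j/2\rfloor}.$$
In particular, $p$ is exceptional for $n$.
\end{theorem}

We will apply Lemma~\ref{LemLattice}(iii). The tensors $Y_j$ are constructed in \S\ref{SecCong}. The elements $w_i$ are constructed in \S\ref{SecInv} and \S\ref{SecAbs}, neither of which involves $p$.

\subsection{A congruence}\label{SecCong}

Assume $n<p<2n$ and put $n'=p-n$, so that $1\le n'<n$.

The supertrace of $\sigma\in S_r$ on the $r$-th tensor power of a superspace of dimension $(a|a')$ is $(a-a')^{\cyc(\sigma)}$. Modulo $p$, it takes the same value for $(n|0)$ as for $(0|n')$. For the latter space, the action of $S_r$ is $\Phi_{n'}$ twisted by the sign. This suggests defining
\begin{equation}\label{EqY}
Y_\sigma\;:=\;\Phi_n(\sigma)+\sgn(\sigma)\,\Phi_{n'}(\sigma)\;\in\;M_n(\mZ)^{\otimes r}.
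\end{equation}

\begin{lemma}\label{LemCong}
For all $\sigma\in S_r$ and $\ell\in L_r$, the integer $\ell(Y_\sigma)$ is divisible by $p$.
\end{lemma}
\begin{proof}
We may assume $\ell=\Tr_n(\tau)$ with $\tau\in C_r$. Put $l=\cyc(\tau^{-1}\sigma)$. Since $\sgn(\tau)=(-1)^{r-1}$, equation~\eqref{EqSign} gives $(-1)^l=-\sgn(\sigma)$. By~\eqref{EqPair},
$$\ell(Y_\sigma)\;=\;n^l+\sgn(\sigma)(p-n)^l\;\equiv\;n^l\big(1+\sgn(\sigma)(-1)^l\big)\;=\;0\pmod p.\qedhere$$
\end{proof}

\subsection{An invariant which vanishes on reducible tuples}\label{SecInv}

\subsubsection{}
A family of matrices in $M_n(\mC)$ is \emph{reducible} if its members preserve a common subspace other than $0$ and $\mC^n$. We use the standard polynomial
$$\St_{2b}=\sum_{w\in S_{2b}}\sgn(w)\,x_{w(1)}\cdots x_{w(2b)}.$$
By the Amitsur--Levitzki theorem \cite{AL}, it vanishes on $M_m(R)$ for all $m\le b$ and all commutative rings $R$.

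\subsubsection{}\label{defc}
For a ring with trace $\mathsf t$, put
$$g=\St_{2b}(x_1,\dots,x_{2b})\,x_{2b+1},\qquad D(y_1,\dots,y_n)=\sum_{w\in S_n}\sgn(w)\,\mathsf t_w(y_1,\dots,y_n).$$
Split $x_1,\dots,x_s$ into $n$ consecutive groups of $2b+1$ variables, and let $g_i$ be $g$ evaluated on the $i$-th group. Expanding $D(g_1,\dots,g_n)$ gives an integral combination of multilinear products of traces. This defines an element $\cc\in\mZ S_s$ such that
$$\mathsf t_{\cc}\;=\;D(g_1,\dots,g_n)$$
in every ring with a trace. Finally, set
$$\gamma=(1\;2\;\cdots\;2b+1)\in S_{2b+1}\qquad\mbox{and}\qquad\sigma_0=\gamma^{\boxtimes n}\in S_s.$$

\begin{prop}\label{PropC}
The element $\cc$ has the following properties.
\begin{enumerate}
\item[{\rm(i)}] $\Tr_m(\cc)=0$ for $m<n$.
\item[{\rm(ii)}] $\tr_{\cc}$ vanishes on all reducible $s$-tuples in $M_n(\mC)$.
\item[{\rm(iii)}] $\Tr_n(\cc)\big(\Phi_n(\sigma_0)\big)=\kappa$, where
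$$\kappa:=n!\,\prod_{i=1}^b(n^2-i^2)^n.$$
\end{enumerate}
\end{prop}
\begin{proof}
If $m<n$, the skew symmetriser of $S_n$ acts as zero on $(\mZ^m)^{\otimes n}$. So $D$ vanishes on $m\times m$ matrices, which proves (i).

For (ii), conjugate the tuple to block triangular form with two nonempty diagonal blocks. Deleting the off-diagonal block does not change traces of words, so we may assume that the tuple is block diagonal. One block has size at most $b$, and every $g_i$ is zero on it. Hence $g_1,\dots,g_n$ all lie in the other block. That block has size less than $n$, so $D(g_1,\dots,g_n)=0$.

For (iii), put $\gamma_w=(w(1)\,\cdots\,w(2b)\;\,2b+1)$ for $w\in S_{2b}$, and consider the polynomial
$$q(\delta)=\sum_{w\in S_{2b}}\sgn(w)\,\delta^{\cyc(\gamma_w^{-1}\gamma)}\;\in\;\mZ[\delta].$$
It is monic of degree $2b+1$, since $\gamma_w=\gamma$ only for $w=1$. Each $\gamma_w^{-1}\gamma$ is an even permutation of $2b+1$ points, so $q$ is an odd polynomial by~\eqref{EqSign}.

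View $g$ as a linear map $M_m(\mZ)^{\otimes(2b+1)}\to M_m(\mZ)$. By~\eqref{EqPair},
$$q(m)=\tr\big(g(\Phi_m(\gamma))\big)\qquad\mbox{for all }m\ge1.$$
So $q$ vanishes at $1,\dots,b$, by the Amitsur--Levitzki theorem. Being odd, it also vanishes at $0,-1,\dots,-b$. Therefore
$$q(\delta)=\delta\prod_{i=1}^b(\delta^2-i^2).$$

The map $g$ commutes with conjugation by $GL_n(\mC)$, and the tensor $\Phi_n(\gamma)$ is invariant. Hence $g(\Phi_n(\gamma))$ is a scalar matrix $\lambda\cdot1$. Taking the trace gives $\lambda=q(n)/n=\prod_{i=1}^b(n^2-i^2)$. Since $\Phi_n(\sigma_0)=\Phi_n(\gamma)^{\otimes n}$, we find
$$\Tr_n(\cc)\big(\Phi_n(\sigma_0)\big)=\lambda^nD(1,\dots,1)=\lambda^n\sum_{w\in S_n}\sgn(w)\,n^{\cyc(w)}=\lambda^n\,n!.\qedhere$$
\end{proof}

\subsection{Absorption of traces}\label{SecAbs}

We now show that a sufficiently high power of $\cc$ can be written over $\mQ$ with a single trace.

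\begin{prop}\label{PropAbs}
There is an integer $e\ge1$, depending only on $n$, such that
$$\Tr_n\big(\cc^{\boxtimes e}\boxtimes\rho\big)\;\in\;\overline L_{es+j}\qquad\mbox{for all $j\ge0$ and $\rho\in S_j$.}$$
\end{prop}

The proof takes place over $\mC$. We put $N=n^2$.

\subsubsection{}
For a finite dimensional vector space $U$, let
$$S(U)=\operatorname{Sym}\big(U\otimes M_n(\mC)^*\big)$$
be the algebra of polynomial functions on $\Hom(U,M_n(\mC))$. A choice of basis of $U$ identifies the latter space with the space of $(\dim U)$-tuples of matrices. Let $A(U)\subset S(U)$ be the subalgebra of invariants under conjugation by $GL_n(\mC)$. By \cite{P2,Ra1}, the algebra $A(U)$ is generated by the traces of words in the matrices of the tuple.

Let $\mathfrak r(U)\subset A(U)$ be the ideal of invariants that vanish on all reducible tuples. Let $I(U)\subset A(U)$ be the linear span of the functions
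$$H(u;v)=\sum_{w\in S_N}\sgn(w)\,\tr\big(u_{w(1)}v_1\,u_{w(2)}v_2\cdots u_{w(N)}v_N\big),$$
where the $u_i$ and $v_i$ are (possibly empty) words in the matrices of the tuple. Every element of $I(U)$ is a linear combination of traces of words.

Both $\mathfrak r$ and $I$ are graded subfunctors of $S$. For $\mathfrak r$, this holds because linear combinations of the members of a reducible tuple form a reducible tuple. For $I$, it holds because $H$ is multilinear.

\begin{lemma}\label{LemCap}
The space $I(U)$ is an ideal of $A(U)$. A tuple on which $I(U)$ vanishes is reducible.
\end{lemma}
\begin{proof}
The function $H(u;v)$ is alternating in $u_1,\dots,u_N$, and $N=\dim M_n(\mC)$. Left multiplication by a matrix $y$ is an operator on $M_n(\mC)$ with trace $n\tr(y)$. Therefore
$$\sum_{i=1}^NH(u_1,\dots,yu_i,\dots,u_N;v)\;=\;n\tr(y)\,H(u;v).$$
Taking $y$ to be a word shows that $I(U)$ is stable under multiplication by the generators of $A(U)$.

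For the second claim, list the matrix units as $u_i=e_{a_ib_i}$ for $1\le i\le N$. Put $v_i=e_{b_ia_{i+1}}$, with indices modulo $N$. Only $w=1$ contributes to $H(u;v)$, so $H(u;v)=1$. If a tuple is not reducible, its words span $M_n(\mC)$ by Burnside's theorem. By multilinearity of $H$, some element of $I(U)$ is then nonzero on that tuple.
\end{proof}

\begin{lemma}\label{LemNull}
There is an integer $e\ge1$ such that $\mathfrak r(U)^e\subset I(U)$ for every $U$.
\end{lemma}
\begin{proof}
First take $U_0=\mC^N$. By Lemma~\ref{LemCap}, the ideal $\mathfrak r(U_0)$ vanishes on the zero set of $I(U_0)$. Since $S(U_0)$ is noetherian, the Nullstellensatz gives $e\ge1$ with
$$\mathfrak r(U_0)^e\;\subset\;I(U_0)\,S(U_0).$$
The Reynolds operator $S(U_0)\to A(U_0)$ is $A(U_0)$-linear, and $I(U_0)$ is an ideal of $A(U_0)$. Applying the operator shows that $\mathfrak r(U_0)^e\subset I(U_0)$.

Now consider the functor
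$$Q(U)=\big(\mathfrak r(U)^e+I(U)\big)/I(U),$$
which is a graded subquotient of $S$. By Cauchy's formula, $S$ is a direct sum of Schur functors labelled by partitions with at most $N$ rows. Polynomial functors in characteristic zero are semisimple, so $Q$ is also such a direct sum. None of these Schur functors vanishes on $\mC^N$, whereas $Q(U_0)=0$. Hence $Q=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{PropAbs}]
Take $e$ from Lemma~\ref{LemNull}. Put $r=es+j$ and $U=\mC^r$, and set
$$h=\Tr_n(\cc^{\boxtimes e}\boxtimes\rho),$$
viewed as a multilinear function on $r$-tuples. It is the product of $\tr_\rho\in A(U)$ and of $e$ copies of $\tr_\cc$ in disjoint sets of variables. Each copy of $\tr_\cc$ lies in $\mathfrak r(U)$, by Proposition~\ref{PropC}(ii). Thus $h\in I(U)$, so $h$ is a linear combination of traces of words.

Taking the multilinear component of this expression gives $h\in\mC L_r$. As $h\in W_r$ and $L_r\subset W_r$, it follows that $h\in W_r\cap\mQ L_r$.
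\end{proof}

\subsection{Proof of Theorem~\ref{ThmMulti}}

Take $e$ from Proposition~\ref{PropAbs}, and assume $n+b<p<2n$. The integer $\kappa$ in Proposition~\ref{PropC}(iii) is a product of integers between $1$ and $n+b$, so it is prime to $p$.

Put $r=es+j$. For $\rho,\sigma\in S_j$, define
$$w_\rho=\Tr_n(\cc^{\boxtimes e}\boxtimes\rho),\qquad\tilde\sigma=\sigma_0^{\boxtimes e}\boxtimes\sigma\in S_r.$$
We have $w_\rho\in\overline L_r$ by Proposition~\ref{PropAbs}. By Lemma~\ref{LemCong}, every element of $L_r$ takes a value divisible by $p$ on $Y_{\tilde\sigma}$.

Since $n'<n$ and $e\ge1$, Proposition~\ref{PropC}(i) shows that $w_\rho$ vanishes on the second term of~\eqref{EqY}. The first term is $\Phi_n(\sigma_0)^{\otimes e}\otimes\Phi_n(\sigma)$. By Proposition~\ref{PropC}(iii) and~\eqref{EqPair}, we get
$$w_\rho(Y_{\tilde\sigma})\;=\;\kappa^e\,n^{\cyc(\rho^{-1}\sigma)}.$$
Lemma~\ref{LemLattice}(iii) now gives $\Delta_{r-1}(n,p)\ge\rk\Gamma_j$.

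The submatrix of $\Gamma_{i+j}$ indexed by $S_i\times S_j$ is the Kronecker product $\Gamma_i\otimes\Gamma_j$. So
$$\rk\Gamma_{i+j}\;\ge\;\rk\Gamma_i\cdot\rk\Gamma_j.$$
The matrices $\Gamma_0$ and $\Gamma_1$ have rank $1$. The determinant of $\Gamma_2$ is $n^2(n^2-1)$, which is nonzero in $\mF_p$ because $1\le n-1$ and $n+1<p$. Hence $\rk\Gamma_j\ge2^{\lfloor j/2\rfloor}$.

The last assertion of the theorem follows from Lemma~\ref{LemLattice}(ii). \qed

\begin{example}
Let $n=3$ and $p=5$. Then $b=1$, $n'=2$, and
$$\tr_\cc=D\big([x_1,x_2]x_3,\;[x_4,x_5]x_6,\;[x_7,x_8]x_9\big),\qquad\kappa=6\cdot8^3\equiv2\pmod5.$$
Let $a$ be the least positive integer such that $a\Tr_3(\cc^{\boxtimes e})=\Tr_3(\hat f)$ for some integral multilinear polynomial $f$. Evaluating on $Y_{\sigma_0^{\boxtimes e}}$ shows that $5$ divides $a$. So $f$ is an identity of $3\times3$ matrices in characteristic $5$. By minimality of $a$, it is a new identity.
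\end{example}

\section{Characteristic $3$}\label{SecThree}

In this section $p=n=3$. Here $\kappa$ is divisible by $p$, so we replace the tensors~\eqref{EqY} by supermatrices of size $(1|1)$. The result below, in the weaker form that $3$ is exceptional for $n=3$, also follows from Kemer's theorem and Theorem~\ref{ThmUp}. We include a proof because it takes little extra work.

\subsection{Supermatrices}

\subsubsection{}
Let $E$ be the Grassmann algebra over $\mF_3$ on countably many generators. Let $B\subset M_2(E)$ consist of the matrices with even diagonal entries and odd off-diagonal entries. It carries the trace $\str(y)=y_{11}-y_{22}$.

For $u=\sum_\tau u_\tau\tau\in\mZ S_r$ and $y=(y_1,\dots,y_r)\in B^r$, we put
$$u^\pm(y)=\sum_\tau u_\tau\,(\pm1)^{\cyc(\tau)}\str_\tau(y).$$

\begin{lemma}\label{LemSuper}
If $\Tr_3(u)=0$, then $u^+=u^-=0$.
\end{lemma}
\begin{proof}
The kernel of $\Phi_3$ on $\mZ S_r$ is zero for $r\le3$. For $r\ge4$, it is the two-sided ideal generated by the skew symmetriser of $S_4$, see \cite{dCP,Ha}. This ideal is stable under $\tau\mapsto\tau^{-1}$, so it is also the kernel of $\Tr_3$.

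Let $V=\mF_3^{1|1}$. A basis tensor of $V^{\otimes4}$ contains the even basis vector at least twice, or the odd basis vector at least three times. So the skew symmetriser of $S_4$ acts as zero on $V^{\otimes4}$, as observed in \cite[\S2.1]{CEKO}. Hence $\sum_\tau u_\tau\tau^{-1}$ acts as zero on $V^{\otimes r}$.

As in the even case, $\str_\tau(y)$ is the supertrace of $\tau^{-1}\circ(y_1\otimes\dots\otimes y_r)$ on $E\otimes V^{\otimes r}$, see \cite{Be}. Therefore $u^+=0$.

Interchanging the two rows and the two columns is an automorphism $\theta$ of $B$ with $\str\circ\,\theta=-\str$. Thus $u^-(y)=u^+(\theta y_1,\dots,\theta y_r)=0$.
\end{proof}

\subsection{A new identity}

\begin{prop}\label{PropThree}
There is a multilinear new identity of $3\times3$ matrices in characteristic $3$.
\end{prop}
\begin{proof}
Take $e$ from Proposition~\ref{PropAbs} and put $u=\cc^{\boxtimes e}\in\mZ S_{9e}$. By Lemma~\ref{LemLattice}(ii), it suffices to show that $\Delta_{9e-1}(3,3)$ and $\Delta_{9e}(3,3)$ are not both zero.

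Suppose they are. Then $\overline L_r/L_r$ has order prime to $3$ for $r=9e$ and $r=9e+1$. By Proposition~\ref{PropAbs}, there are an integer $a$ prime to $3$ and elements $\ell\in\mZ C_{9e}$, $\ell'\in\mZ C_{9e+1}$ with
$$\Tr_3(au-\ell)=0,\qquad\Tr_3\big(a(u\boxtimes1)-\ell'\big)=0,$$
where $1\in S_1$. Combinations of long cycles satisfy $\ell^-=-\ell^+$. So Lemma~\ref{LemSuper} gives
$$u^-=-u^+\qquad\mbox{and}\qquad(u\boxtimes1)^-=-(u\boxtimes1)^+.$$
Substituting $e_{11}$ for the last variable in the second equation gives $u^-=u^+$. Hence $u^+=0$.

On the other hand, for generators $\xi,\eta$ of $E$ we have $[\xi e_{12},\eta e_{21}]=\xi\eta\cdot1$. So we can choose the nine arguments of $\cc$ in $B$ such that
$$g_1=\xi_1\eta_1e_{11},\qquad g_2=\xi_2\eta_2e_{22},\qquad g_3=\xi_3\eta_3e_{22},$$
with six distinct generators $\xi_i,\eta_i$. For the trace $\str$, we have
$$D(e_{11},e_{22},e_{22})=\str(e_{11})\big(\str(e_{22})^2-\str(e_{22})\big)=2.$$
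Thus $\cc^+$ takes the value $2\,\xi_1\eta_1\xi_2\eta_2\xi_3\eta_3$. Using disjoint sets of generators for the $e$ copies of $\cc$ gives a nonzero value of $u^+$, a contradiction.
\end{proof}

\section{Larger matrices}\label{SecUp}

In this section $p$ is an arbitrary prime.

\subsection{Main results}

\begin{theorem}\label{ThmUp}
If there is a new identity of $n\times n$ matrices in $k$ variables, then there is a new identity of $(n+1)\times(n+1)$ matrices in $k+2$ variables.
\end{theorem}

\begin{theorem}\label{ThmMain}
If $n\ge3$ and $p<2n$, then $p$ is exceptional for $n$.
\end{theorem}

\subsection{Proof of Theorem~\ref{ThmUp}}

Let $f(y_1,\dots,y_k)$ be a new identity of $n\times n$ matrices. By~\ref{homog}, we can take it multihomogeneous of positive degree. Let $x,z$ be two further variables and $\lambda$ a central indeterminate. Define $f_i\in\mZ\langle x,y_1,\dots,y_k\rangle$ by
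$$f\big((x-\lambda)y_1(x-\lambda),\;\dots,\;(x-\lambda)y_k(x-\lambda)\big)\;=\;\sum_{i\ge0}\lambda^if_i(x,y),$$
and put
$$F\;=\;\sum_{i\ge0}x^i\,z\,f_i(x,y).$$
If $x=\operatorname{diag}(\lambda_1,\dots,\lambda_{n+1})$ is a diagonal matrix, then for each $a$
\begin{equation}\label{EqRow}
e_{aa}F\;=\;e_{aa}\,z\,f\big((x-\lambda_a)y_1(x-\lambda_a),\;\dots,\;(x-\lambda_a)y_k(x-\lambda_a)\big).
\end{equation}
We show that $F$ is a new identity of $(n+1)\times(n+1)$ matrices.

\subsubsection{$F$ vanishes in characteristic $p$}
Take $x,z,y_1,\dots,y_k$ in $M_{n+1}(\overline{\mF}_p)$, with $x$ diagonal. The arguments of $f$ in~\eqref{EqRow} have zero $a$-th row and column, so they lie in a copy of $M_n(\overline{\mF}_p)$. As $f$ has no constant term, the right-hand side is zero. Thus $F$ vanishes whenever $x$ is diagonal.

By conjugation, $F$ vanishes whenever $x$ is diagonalisable. Diagonalisable matrices are Zariski dense, so $F$ satisfies condition~(b) of~\ref{new}.

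\subsubsection{$F$ is new}
Suppose that $F=pG$ on generic $(n+1)\times(n+1)$ matrices over $\mZ$, for some integral polynomial $G$. We may assume that $G$ is linear in $z$. Let $X_1,\dots,X_k$ be generic $n\times n$ matrices, fix $1\le a\le n$, and specialise
$$x=\begin{pmatrix}1_n&0\\0&0\end{pmatrix},\qquad y_i=\begin{pmatrix}X_i&0\\0&0\end{pmatrix},\qquad z=e_{n+1,a}.$$
Then $xz=y_iz=0$, so only the monomials that begin with $z$ contribute to $F$ and $G$. The sum of these monomials in $F$ is $z\,f(xy_1x,\dots,xy_kx)$. Write the corresponding sum in $G$ as $z\,G_0(x,y)$.

The equation $F=pG$ now says that $f(X)$ and $p\,G_0(1,X)$ have the same $a$-th row. The polynomial $G_0$ does not depend on $a$, so
$$f(X)=p\,G_0(1,X)\in p\,\cG_{n,k}(\mZ).$$
This contradicts the choice of $f$. \qed

\subsection{Proof of Theorem~\ref{ThmMain}}

By Theorem~\ref{ThmUp}, it suffices to find $m\le n$ for which $p$ is exceptional.

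If $p\ge5$, take $m=(p+1)/2$. Then $3\le m\le n$, so $\lfloor m/2\rfloor<m-1$ and
$$m+\lfloor m/2\rfloor\;<\;2m-1=p\;<\;2m.$$
Theorem~\ref{ThmMulti} therefore applies to $m$.

If $p=3$, take $m=3$ and use Proposition~\ref{PropThree}. If $p=2$, take $m=2$ and use Schelter's theorem \cite{Sch} that $2$ is exceptional for $2\times2$ matrices. \qed

\section{Concluding remarks}\label{SecFurther}

\subsection{The range of primes}

\begin{remark}
The pair $n=2$, $p=3$ satisfies $n<p<2n$, so Lemma~\ref{LemCong} applies to it. However, $\kappa=18$ is divisible by $3$, and the argument produces no new identity. This agrees with the positive results for $2\times2$ matrices in odd characteristic.
\end{remark}

\begin{remark}
The tensors~\eqref{EqY} exist only if $M_{p-n}$ fits inside $M_n$, that is, if $p\le2n$. An exceptional prime $p>2n$ would therefore need a different construction. The first case we cannot decide is $n=3$, $p=7$.
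\end{remark}

\subsection{The number of generators}

The new identities of Theorem~\ref{ThmMulti} involve at least $es-1$ variables. So Theorem~\ref{TA} is consistent with the theorem of Kemer and Averyanov \cite{KA} that $\pi_{3,2}$ has kernel $p\,\cG_{3,2}(\mZ)$ for $p>3$. Taken together, the two results show that for $n=3$ and $p=5$ the answer to Procesi's question depends on the number $k$ of generic matrices. We do not know the least $k$ for which it is negative.

\begin{thebibliography}{CEKO}

\bibitem[AL]{AL} S.~A.~Amitsur, J.~Levitzki: Minimal identities for algebras. Proc. Amer. Math. Soc. 1 (1950), 449--463.

\bibitem[ADKT]{ADKT} T.~Asparouhov, V.~Drensky, P.~Koev, D.~Tsiganchev: Generic $2\times2$ matrices in positive characteristic. J. Algebra 225 (2000), 451--486.

\bibitem[Be]{Be} A.~Berele: Trace identities and $\mZ/2\mZ$-graded invariants. Trans. Amer. Math. Soc. 309 (1988), 581--589.

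\bibitem[CEKO]{CEKO} K.~Coulembier, P.~Etingof, A.~Kleshchev, V.~Ostrik: Super invariant theory in positive characteristic. arXiv preprint, November 2022.

\bibitem[dCP]{dCP} C.~de Concini, C.~Procesi: A characteristic free approach to invariant theory. Adv. Math. 21 (1976), 330--354.

\bibitem[H\"a]{Ha} M.~H\"arterich: Murphy bases of generalized Temperley--Lieb algebras. Arch. Math. 72 (1999), 337--345.

\bibitem[Ke1]{Ke1} A.~R.~Kemer: Remarks on the prime varieties. Israel J. Math. 96 (1996), 341--356.

\bibitem[Ke2]{Ke2} A.~R.~Kemer: On some problems in PI-theory in characteristic $p$ connected with dividing by $p$. In: Proceedings of the Third International Algebra Conference (Tainan, 2002), Kluwer, 2003.

\bibitem[KA]{KA} A.~Kemer, I.~Averyanov: Conjecture of Procesi for 2-generated algebra of generic $3\times3$ matrices. J. Algebra 299 (2006), 151--170.

\bibitem[P1]{P1} C.~Procesi: Rings with polynomial identities. Marcel Dekker, New York, 1973.

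\bibitem[P2]{P2} C.~Procesi: The invariant theory of $n\times n$ matrices. Adv. Math. 19 (1976), 306--381.

\bibitem[Ra1]{Ra1} Yu.~P.~Razmyslov: Trace identities of full matrix algebras over a field of characteristic zero. Math. USSR-Izv. 8 (1974), 727--760.

\bibitem[Ra2]{Ra2} Yu.~P.~Razmyslov: Identities of algebras and their representations. Translations of Mathematical Monographs 138, Amer. Math. Soc., 1994.

\bibitem[Sch]{Sch} W.~F.~Schelter: On a question concerning generic matrices over the integers. J. Algebra 96 (1985), 48--53.

\end{thebibliography}

\end{document}
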